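\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rad}{\mathcal R}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pr}{Proposition}

\begin{document}

\title[Complex Busemann-Petty problem]{An elementary solution of the
complex Busemann-Petty problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the complex Busemann-Petty problem one tries to compare the volumes of
two unit balls of norms on $\C^n$ by comparing their sections by complex
hyperplanes. Koldobsky, K\"onig and Zymonopoulou showed that this is
possible for $n=2,3$ and impossible for $n\ge 4$. We give a short proof
that uses only calculus and the Brunn-Minkowski inequality.
\end{abstract}
\maketitle

\section{Introduction}

Busemann and Petty \cite{BP} asked whether, of two origin symmetric convex
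bodies in $\R^n$, the one whose central hyperplane sections are all smaller
must be the smaller in volume. This is true up to dimension four and false
from dimension five on. Among the papers that led to the answer are
\cite{Lu}, \cite{Pa}, \cite{Ga1}, \cite{Ga2}, \cite{Zh1}, \cite{Zh2},
\cite{GKS}; the book \cite{K} gives a full account.

Our subject is the same question over the complex numbers. Let $n\ge 2$.
By a {\it complex convex body} we mean the unit ball $K$ of a norm
$\|\cdot\|_K$ on $\C^n=\R^{2n}$. Equivalently, $K$ is a convex body with
$\lambda K=K$ for all complex $\lambda$ of modulus one. Write
$(z,\xi)=\sum z_k\overline{\xi_k}$, and for $\xi$ in the Euclidean unit
sphere $S^{2n-1}$ put
$$H_\xi=\{z\in\C^n:\ (z,\xi)=0\}.$$
The complex Busemann-Petty problem is to decide whether, for complex convex
bodies $K$ and $L$, the condition
\begin{equation}\label{hyp}
\vol_{2n-2}(K\cap H_\xi)\le \vol_{2n-2}(L\cap H_\xi)
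\quad\text{for all }\xi\in S^{2n-1}
\end{equation}
forces $\vol_{2n}(K)\le\vol_{2n}(L)$.

Koldobsky, K\"onig and Zymonopoulou \cite{KKZ} proved that it does for
$n\le 3$ and does not for $n\ge4$. They reduce the problem to the positive
definiteness of the distribution $\|x\|_K^{-2}$, using smooth approximation
and a Parseval formula on the sphere. They then decide positive definiteness
by a Fourier formula for derivatives of parallel section functions and by
the second derivative test. Rubin \cite{Ru2} gave another proof, based on
analytic families of cosine transforms. Koldobsky, Paouris and Zymonopoulou
\cite{KPZ} developed the related theory of complex intersection bodies,
again by Fourier methods.

The proof below uses no Fourier or cosine transforms, distributions,
spherical harmonics or smoothing of bodies. For $n=3$ we multiply
(\ref{hyp}) by an explicit non-negative weight, the difference between four
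times the volume of a slab of $K$ and the volume of the slab twice as wide,
and integrate. For $n\ge 4$ we write down a pair of bodies of revolution
and check the required inequalities by integrating by parts twice. One
construction serves for all $n\ge4$.

Several ideas are borrowed. Integrating the section inequality against a
positive weight is Lutwak's method \cite{Lu}; we finish it with a pointwise
inequality, as Zvavitch does in \cite{Zv}. The closest predecessor of our
Lemma \ref{average} is the argument of Barthe, Fradelizi and Maurey
\cite{BFM} in $\R^4$ (see also \cite{Zh2}). They average the parallel
section function of a smooth body over the directions orthogonal to a given
vector and then differentiate twice. Positive weights that recover a power
of the radial function in the limit also appear in the work of Lin, Liu and
Xiong \cite{LLX} on three-dimensional real sections, where they are built
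from Gaussian smoothing and computed with the Fourier transform.
Counterexamples by perturbation, and the use of bodies of revolution, go
back to \cite{Lu}, \cite{Pa}, \cite{Ga1}, \cite{Zh1}. The body that we
perturb was used by Rubin \cite{Ru1}, who also reduced sections of such
bodies to one-dimensional integrals. His Theorem 1.2 implies the negative
answer for $n\ge4$, with a perturbation obtained by inverting a cosine
transform. Our contribution is the slab weight and the explicit
perturbation, which make the analytic machinery unnecessary.

Section 2 contains the standard facts that we need. Dimension three is
treated in Section 3, and the proof is completed in Section 4.

\section{Elements of integration on the sphere}

We denote by $|\cdot|$ the Euclidean norm, by $\sigma$ the uniform
probability measure on the sphere over which we integrate, and by
$\kappa_d=\pi^d/d!$ the volume of the Euclidean unit ball of $\C^d$. A star
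body $M$ in $\C^d$ with radial function $\rho_M$ has volume
\begin{equation}\label{polar}
\vol_{2d}(M)=\kappa_d\int_{S^{2d-1}}\rho_M^{2d}\,d\sigma .
\end{equation}
For a bounded Borel function $f$ on $S^{2n-1}$ let
$$\Rad f(\xi)=\int_{S^{2n-1}\cap H_\xi} f\,d\sigma .$$
For a complex convex body $K$ we have $\rho_K(x)=\|x\|_K^{-1}$, and
(\ref{polar}) gives
\begin{equation}\label{section}
\vol_{2n-2}(K\cap H_\xi)=\kappa_{n-1}\,\Rad(\rho_K^{2n-2})(\xi).
\end{equation}
In particular, the volume of the section is continuous in $\xi$.

Let $x,\xi$ be the first two columns of a Haar distributed unitary matrix.
Each of them is uniform on $S^{2n-1}$, and given either one, the other is
uniform on the unit sphere of its orthogonal complement. Computing the
expectation of $f(x)g(\xi)$ in these two ways, we obtain
\begin{equation}\label{dual}
\int_{S^{2n-1}} g\,\Rad f\,d\sigma=\int_{S^{2n-1}} f\,\Rad g\,d\sigma .
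\end{equation}

The next fact is classical; for $d=2$ it is a form of Archimedes' theorem
on the area of a spherical zone.

\begin{lemma}\label{arch}
Let $d\ge 2$ and let $\theta$ be uniform on the unit sphere of $\C^d$. Then
$|\theta_1|^2$ has density $(d-1)(1-t)^{d-2}$ on $[0,1]$.
\end{lemma}

\begin{proof}
Realize $\theta$ as a normalized complex Gaussian vector. Then
$|\theta_1|^2=X_1/(X_1+\dots+X_d)$ with independent standard exponential
variables $X_j$. For $0\le t<1$ and $s=t/(1-t)$,
$$\mathbb P(|\theta_1|^2>t)=\mathbb E\,e^{-s(X_2+\dots+X_d)}
=(1+s)^{-(d-1)}=(1-t)^{d-1}.\qedhere$$
\end{proof}

The convex function $s\mapsto s^{n/(n-1)}$ lies above its tangent at
$s=a^{n-1}$. Hence
\begin{equation}\label{tangent}
b^n-a^n\ \ge\ \frac{n}{n-1}\,a\,(b^{n-1}-a^{n-1}),\qquad a,b>0 .
\end{equation}

The only theorem that we quote is the Brunn-Minkowski inequality; see
\cite[Section 7.1]{Sch}.

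\begin{pr}\label{BM}
If $A,B\subset\R^k$ are non-empty compact convex sets and $0<t<1$, then
$\vol_k(tA+(1-t)B)\ge\vol_k(A)^t\,\vol_k(B)^{1-t}$.
\end{pr}

\section{Connection with volumes of slabs}

Throughout this section $K$ is a complex convex body in $\C^3$. For
$\xi\in S^5$ and $\delta>0$ define
$$V(\xi,\delta)=\vol_6\{z\in K:\ |(z,\xi)|\le\delta\},\qquad
w_\delta(\xi)=\frac{4V(\xi,\delta)-V(\xi,2\delta)}{\delta^4}.$$

\begin{lemma}\label{positive}
The function $w_\delta$ is non-negative.
\end{lemma}

\begin{proof}
Fix $\xi$. For $\lambda\in\C$ let
$K_\lambda=\{y\in H_\xi:\ y+\lambda\xi\in K\}$ and
$A(\lambda)=\vol_4(K_\lambda)$. Since $K$ is convex and symmetric,
$$K_\lambda\supset\tfrac34K_{2\lambda}+\tfrac14K_{-2\lambda},\qquad
K_{-2\lambda}=-K_{2\lambda}.$$
So $A(2\lambda)\le A(\lambda)$ by Proposition \ref{BM} (trivially so if
$K_{2\lambda}$ is empty). Therefore
$$V(\xi,2\delta)=\int_{|\lambda|\le2\delta}A(\lambda)\,d\lambda
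=4\int_{|\lambda|\le\delta}A(2\lambda)\,d\lambda\le 4V(\xi,\delta).\qedhere$$
\end{proof}

\begin{lemma}\label{average}
As $\delta\to0$, the functions $\Rad w_\delta$ converge to
$6\pi^3\rho_K^2$ uniformly on $S^5$.
\end{lemma}

\begin{proof}
Fix $x\in S^5$, and for $y\in H_x$ let $a(y)$ be the area of the set
$\{\lambda\in\C:\ \lambda x+y\in K\}$. Let $\xi\in S^5\cap H_x$. The
substitution $z=\lambda x+\delta y$, with $\lambda\in\C$ and $y\in H_x$, has
Jacobian $\delta^4$ and gives $(z,\xi)=\delta(y,\xi)$. Thus
$$V(\xi,j\delta)=\delta^4\int_{\{y\in H_x:\ |(y,\xi)|\le j\}}a(\delta y)\,dy,
\qquad j=1,2 .$$
The space $H_x$ has complex dimension two. By Lemma \ref{arch}, for fixed
$y\ne0$ the set of $\xi\in S^5\cap H_x$ with $|(y,\xi)|\le j$ has measure
$\min(1,j^2/|y|^2)$. Averaging over $\xi$, we get
\begin{equation}\label{kernel}
\Rad w_\delta(x)=\int_{H_x}a(\delta y)\,\Phi(|y|^2)\,dy,
\end{equation}
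where
$$\Phi(t)=4\min(1,1/t)-\min(1,4/t)=
\begin{cases}3,& t\le 1,\\ 4/t-1,& 1\le t\le 4,\\ 0,& t\ge4.\end{cases}$$
The kernel is non-negative, vanishes for $|y|\ge2$, and has integral
$$\int_{H_x}\Phi(|y|^2)\,dy=\pi^2\int_0^4t\,\Phi(t)\,dt=6\pi^2 .$$

Let $C=\max\{\|y\|_K:\ |y|\le2\}$ and $\delta<1/C$. For $|y|\le 2$ the
number $\|\lambda x+\delta y\|_K$ differs from $|\lambda|/\rho_K(x)$ by at
most $C\delta$. So $a(\delta y)$ lies between the areas of the discs of
radii $(1\pm C\delta)\rho_K(x)$, and (\ref{kernel}) yields
$$(1-C\delta)^2\le\frac{\Rad w_\delta(x)}{6\pi^3\rho_K(x)^2}\le(1+C\delta)^2.
\qedhere$$
\end{proof}

\begin{theorem}\label{three}
If complex convex bodies $K,L$ in $\C^3$ satisfy {\rm(\ref{hyp})}, then
$\vol_6(K)\le\vol_6(L)$.
\end{theorem}

\begin{proof}
Put $f=\rho_L^4-\rho_K^4$. By (\ref{hyp}) and (\ref{section}),
$\Rad f\ge0$. Lemma \ref{positive} and (\ref{dual}) give
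$$0\le\int_{S^5}w_\delta\,\Rad f\,d\sigma=\int_{S^5}f\,\Rad w_\delta\,d\sigma ,$$
so $\int f\rho_K^2\,d\sigma\ge0$ by Lemma \ref{average}. Now (\ref{polar})
and (\ref{tangent}), with $a=\rho_K^2$ and $b=\rho_L^2$, show that
$$\vol_6(L)-\vol_6(K)=\kappa_3\int_{S^5}(\rho_L^6-\rho_K^6)\,d\sigma
\ge\frac32\,\kappa_3\int_{S^5}f\rho_K^2\,d\sigma\ge0.\qedhere$$
\end{proof}

\section{The counterexample and the solution}

Let $n\ge4$ and $m=n-1$. Write points of $\C^n$ as $z=(v,\zeta)$ with
$v\in\C^m$ and $\zeta\in\C$, and put $u=|\zeta|^2/|v|^2$ when $v\ne0$. Let
$$L=\{z:\ |v|^4+|\zeta|^4\le1\}.$$
Away from the axis $v=0$ this body is given by $|v|^2\le F(u)$, where
$F(u)=(1+u^2)^{-1/2}$. Note that
$$F''(u)=(2u^2-1)(1+u^2)^{-5/2}<0\quad\text{for }0\le u\le\tfrac12 .$$
Fix a non-negative function $\psi\in C^\infty(\R)$, not identically zero,
with support in $[\frac14,\frac12]$. For small $\e>0$ the formula
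\begin{equation}\label{G}
G^m=F^m-\e\psi''
\end{equation}
defines a smooth positive function $G$ on $[0,\infty)$. Let $K$ be given by
$|v|^2\le G(u)$ for $v\ne0$ and by $|\zeta|\le1$ for $v=0$.

\begin{theorem}\label{counter}
If $\e>0$ is small enough, then $K$ and $L$ are complex convex bodies
satisfying {\rm(\ref{hyp})}, and $\vol_{2n}(K)>\vol_{2n}(L)$.
\end{theorem}

\begin{proof}
{\it Convexity.} We have $L=\{N_0\le1\}$ and $K=\{N_\e\le1\}$, where
$$N_0(z)=|v|^4+|\zeta|^4,\qquad N_\e(z)=|v|^4/G(u)^2,\qquad
N_\e(0,\zeta)=|\zeta|^4.$$
The function $N_0$ is convex, and its real Hessian is positive definite
wherever $v\ne0$ and $\zeta\ne0$. The function $N_\e$ equals $N_0$ outside
the closed cone $\Gamma=\{|v|^2/4\le|\zeta|^2\le|v|^2/2\}$. It is smooth and
positive away from the origin, and $N_\e(\lambda z)=|\lambda|^4N_\e(z)$ for
$\lambda\in\C$. On the compact set $\Gamma\cap S^{2n-1}$ the Hessian of
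$N_0$ is positive definite and is the uniform limit of the Hessians of
$N_\e$ as $\e\to0$. By homogeneity, for small $\e$ the Hessian of $N_\e$ is
positive semidefinite on all of $\C^n\setminus\{0\}$. Being continuous at
the origin, $N_\e$ is convex. So $K$ and $L$ are complex convex bodies.

\smallskip
{\it Sections.} Let $(M,P)$ stand for either $(L,F)$ or $(K,G)$. By
continuity, it suffices to check (\ref{hyp}) when $\xi_n\ne0$. In this case
$H_\xi$ is the graph of a linear functional of $v$. A unitary change of the
variable $v$ preserves $K$ and $L$, so we may assume that the graph is
$\zeta=\sqrt c\,v_1$ with $c\ge0$. Projecting it to $\C^m$ divides volumes
by $1+c$, and maps $M\cap H_\xi$ onto the star body with radial function
$P(c|\theta_1|^2)^{1/2}$. By (\ref{polar}) and Lemma \ref{arch},
$$\vol_{2m}(M\cap H_\xi)=(1+c)(m-1)\kappa_m\int_0^1P(ct)^m\,k(t)\,dt,
\qquad k(t)=(1-t)^{m-2}.$$
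In view of (\ref{G}), we must show that
$\int_0^1\psi''(ct)k(t)\,dt\ge0$. For $c=0$ the integral is zero. Since
$m\ge3$, we have $k(1)=0$, $k'(1)\le0$ and $k''\ge0$ on $[0,1]$. So for
$c>0$ two integrations by parts give
$$c^2\int_0^1\psi''(ct)\,k(t)\,dt
=-\psi(c)\,k'(1)+\int_0^1\psi(ct)\,k''(t)\,dt\ \ge\ 0 .$$

\smallskip
{\it Volumes.} The substitution $\zeta=|v|\eta$ gives
$$\vol_{2n}(M)=\int_\C\int_{|v|^2\le P(|\eta|^2)}|v|^2\,dv\,d\eta
=\pi\kappa_m\,\frac mn\int_0^\infty P(u)^n\,du .$$
We use (\ref{tangent}) with $a=F$ and $b=G$, then (\ref{G}), and again
integrate by parts twice:
\begin{align*}
\vol_{2n}(K)-\vol_{2n}(L)&\ge\pi\kappa_m\int_0^\infty F\,(G^m-F^m)\,du\\
&=-\pi\kappa_m\e\int_0^\infty F\psi''\,du
=-\pi\kappa_m\e\int_0^\infty F''\psi\,du .
\end{align*}
The last expression is positive, because $F''<0$ on the support of $\psi$.
\end{proof}

This gives the theorem of Koldobsky, K\"onig and Zymonopoulou.

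\begin{theorem}\label{main}
Let $n\ge2$. Condition {\rm(\ref{hyp})} implies
$\vol_{2n}(K)\le\vol_{2n}(L)$ for all complex convex bodies $K,L$ in $\C^n$
if and only if $n\le3$.
\end{theorem}

\begin{proof}
For $n=2$ the hyperplanes $H_\xi$ run through all complex lines through the
origin, and the sections are discs centered at the origin. Hence (\ref{hyp})
means that $K\subset L$. The case $n=3$ is Theorem \ref{three}, and the case
$n\ge4$ is Theorem \ref{counter}.
\end{proof}

\medbreak
{\bf Remark 1.} The proof of Theorem \ref{counter} shows why the answer
changes at $n=4$. The sections of a body of revolution are integrals of
$P^{n-1}$ against dilates of the kernel $(1-t)_+^{n-3}$. The first variation
of the volume of $L$ is an integral against its profile $F$. The kernel is
convex on $(0,\infty)$ exactly when $n\ge4$, whereas the profile of a convex
body need not be convex. For $n=3$ the kernel is a step function, and the
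construction breaks down.

\medbreak
{\bf Remark 2.} If $K$ is smooth, Taylor's formula shows that
$w_\delta(\xi)$ tends to $-\frac{3\pi}2\Delta A(0)$, where $A$ is the
parallel section function from the proof of Lemma \ref{positive}. This
Laplacian is the quantity that \cite{KKZ} identifies, up to a constant, with
the Fourier transform of $\|x\|_K^{-2}$. We avoid smoothness assumptions
because we never need $w_\delta$ to converge, only $\Rad w_\delta$.

\end{document}
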